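\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{The least polar degree in each dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least polar degree of a hypersurface of degree at least $3$ in $\bP^n$, with isolated singularities and not a cone, is $\lceil 3\cdot 2^{n-4}\rceil$. This is the exact dimension bound in Huh's finiteness conjecture. The largest total Milnor number of such a cubic is $\lfloor 13\cdot 2^{n-4}\rfloor$.
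\end{abstract}

\maketitle

\section{Introduction}

Consider a hypersurface $V=\{f=0\}\subset\bP^n$ of degree $d$ over $\bC$, with $n\ge2$. Its \emph{polar degree} $\pol(V)$ is the degree of the rational map $\bP^n\dashrightarrow\bP^n$ given by the partial derivatives of $f$. When the singularities are isolated, Dimca and Papadima \cite{DP} showed that
\begin{equation}\label{eq:pol}
\pol(V)=(d-1)^n-\sum_{p\in\Sing V}\mu(V,p).
\end{equation}
Cones have polar degree $0$, and smooth quadrics have polar degree $1$ in all dimensions. We set these aside and call $V$ \emph{admissible} if $d\geq3$, the singularities are isolated, and $V$ is not a cone.

Dolgachev \cite{Do} classified the plane curves of polar degree $1$. Dimca and Papadima conjectured that no admissible hypersurface has polar degree $1$ when $n\ge3$. This was proved by Huh \cite{Huh}, after Dimca \cite{Di} had treated weighted homogeneous singularities. Huh asked which other values of the total Milnor number are forbidden, and conjectured that each polar degree $k$ disappears for large $n$ and $d$. Siersma, Steenbrink and Tib\u ar \cite{SST} proved this by means of the semicontinuity of the spectrum. They obtained $n\le 3$ for $k=2$, and $n<\max\{k,5+3\log_2k\}$ for $k\ge3$. Sharp bounds are known for plane curves \cite{Pl,Sh}, and the singularities of cubic threefolds have been classified \cite{Vi}.

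We find the exact bound on the dimension.

\begin{theorem}\label{t:main}
For every $n\ge2$, the least polar degree of an admissible hypersurface in $\bP^n$ is $\lceil3\cdot2^{n-4}\rceil$. Equivalently, $\bP^n$ contains an admissible hypersurface of polar degree at most $k$ if and only if
\[ n\le 4+\log_2(k/3). \]
For $n\ge4$ the minimum is attained only by cubics.
\end{theorem}

For $k=1$ and $k=2$ one recovers the dimension bounds of \cite{Huh} and \cite{SST}. The theorem combines the following two statements, of which the first is much the harder.

\begin{theorem}\label{t:cubic}
An admissible cubic $V\subset\bP^n$ satisfies $\pol(V)\ge3\cdot2^{n-4}$, that is,
\[ \sum_{p\in\Sing V}\mu(V,p)\le13\cdot2^{n-4}. \]
Equality occurs for every $n\ge4$.
\end{theorem}

\begin{theorem}\label{t:all}
An admissible hypersurface $V\subset \bP^n$ of degree $d$ satisfies
\[ \pol(V)\ge\frac{d-2}{d}\,(d-1)^{n-2}. \]
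\end{theorem}

We do not determine the minimum for each fixed degree $d\ge4$.

The starting point is that, when $\pol(V)$ is small, the hyperplane sections of the cyclic cover $y^d=f$ have many invariant cohomology classes. These classes are annihilated by an element of degree $d-1$ of a Jacobian ring. The size of such an annihilator is controlled by the Eisenbud--Green--Harris conjecture \cite{EGH}, proved in the recent preprint \cite{OA}. This is our only input that has not appeared in print, and it gives Theorem \ref{t:all} (Section \ref{s:inv}).

For cubics we show that multiplication by a linear form nearly doubles the space of invariant classes inside the annihilator (Section \ref{s:gen}). The failure of doubling is local, and we bound it by a count of monodromy eigenvalues and by a trace inequality for Hodge norms. The cubics with two independent symmetries are computed directly (Section \ref{s:sym}). The doubling is analogous to Xiao's bound $q\le(g+1)/2$ for surfaces fibred over $\bP^1$ \cite{Xi}. Jacobian rings were used to bound invariant classes in families of plane curves in \cite{FNP}.

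\section{Invariant classes and the Jacobian ring}\label{s:inv}

\subsection{Properties}\label{ss:prop}
We list the results to be used. Cohomology has complex coefficients, and the \emph{type} $(a,b)$ of a class refers to Deligne's bigrading. Resolutions are allowed to be V-manifolds, as in \cite{St77}. Normal crossings, logarithmic forms and their twists are then defined in the orbifold charts.

\begin{description}
\item[Logarithmic forms] Let $\Delta$ be a normal crossing divisor on a projective V-manifold $M$. Then $H^b(M,\Omega^a(\log\Delta))=\Gr_F^aH^{a+b}(M\setminus\Delta)$. If $E'$ is a union of components of $\Delta$ with regular neighbourhood $U'$, then
\[ H^b(E',\Omega^a(\log\Delta)|_{E'})=\Gr_F^aH^{a+b}(U'\setminus\Delta), \]
and for this $\Delta$ need only have normal crossings near $E'$. Restriction maps are morphisms of mixed Hodge structures. So a class of type $(a,b)$ restricts to zero as soon as it does so in $\Gr_F^a$. See \cite{St77,PS}.

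\item[Nearby cycles] Let $g$ be a function with an isolated singularity on a hypersurface germ that is smooth or has an isolated singularity. Let $m\geq 1$ be the dimension of its Milnor fibre, and $D$ its divisor on an embedded resolution. For $0<\alpha<1$ put
\[ \mathcal G_\alpha=\cO(-\lceil\alpha D\rceil)/\cO(-\lfloor\alpha D\rfloor-D_{\rm red}). \]
The groups $H^b(\Omega^a(\log D)\otimes\mathcal G_\alpha)$ vanish for $a+b<m$. The sum of their dimensions over $a+b=m$ is at most the multiplicity of $e^{2\pi i\alpha}$ as a monodromy eigenvalue. Indeed, $\Omega^a(\log D)$ is an extension of the sheaves of relative logarithmic forms of degrees $a$ and $a-1$. Tensored with $\mathcal G_\alpha$, these compute $\Gr_F$ of an eigenspace of the cohomology of the Milnor fibre \cite{St77}, which is a bouquet of $m$-spheres.

\item[Du Bois vanishing] Let $(U,E)$ resolve an isolated hypersurface singularity of dimension $n$. Then $H^b(U,\Omega^a(\log E)(-E))=0$ for $b\ge1$ and $a+b\le n-2$. See \cite{St97}.

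\item[Polarization] Consider a one-parameter degeneration of smooth projective $m$-folds, and let $a+b=m$. On the invariant primitive classes of type $(a,b)$ in the limit mixed Hodge structure, the form $\langle\alpha,\alpha'\rangle=\epsilon_{a,b}\int\alpha\wedge\overline{\alpha'}$ is positive definite \cite{Sc}. Here $\epsilon_{a,b}$ is a universal constant. Suppose that some model of the family is smooth along an open subset $Z$ of its special fibre. Then $H^m_c(Z)\to H^m_{\lim}$ is a morphism of mixed Hodge structures with invariant image, and it preserves intersection numbers.

\item[Runge pairs] If $Z$ is an open sublevel set of a continuous plurisubharmonic function on a Stein $m$-manifold $F$, then $H_m(Z)\to H_m(F)$ is injective \cite{AN}.

\item[Hilbert functions] Let $R$ be the quotient of $\bC[x_1,\dots,x_n]$ by a regular sequence of $n$ forms of degree $e\ge2$. Every homogeneous ideal of $R$ has the Hilbert function of a monomial ideal of $\bC[x_1,\dots,x_n]/(x_1^e,\dots,x_n^e)$. See \cite{OA}.
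\end{description}

\subsection{The cyclic cover}\label{ss:cover}
Let $V$ be admissible, with $n\ge3$, and put $k=\pol(V)$. Choose $x_0$ so that $V\cap\{x_0=0\}$ is smooth. Let $R$ be the Jacobian ring of $f|_{x_0=0}$, and let $\varphi\in R_{d-1}$ be the class of $\partial f/\partial x_0$. Put
\[ W=\{y^d=f\}\subset\bP^{n+1},\qquad W^*=W\setminus\Sing W,\qquad Y=W\cap\{x_0=0\}. \]
The $d$-th roots of unity act on $y$. A superscript $(j)$ denotes the part that transforms like $y^j$. The space of \emph{invariant classes} is
\[ I=\bigoplus_{j=1}^{d-1}H^{n-1}(W^*)^{(j)}. \]

The Jacobian ring of $Y$ is $R_Y=R[y]/(y^{d-1})$. For $a+b=n-1$, Griffiths' isomorphism identifies $H^{a,b}_{\rm prim}(Y)$ with $(R_Y)_{d(b+1)-n-1}$, and the part $(j)$ corresponds to $y^{j-1}R$. For $b\ge1$ it is the case $l=0$ of a family of maps
\begin{equation}\label{eq:CG}
(R_Y)_{d(b+1)-n-1+l}\longrightarrow H^b(Y,\Omega_Y^a(l))
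\end{equation}
commuting with multiplication by forms. They are iterated connecting maps of the conormal sequence \cite{CG}.

\begin{lemma}\label{l:inv}
Restriction embeds $I$ in $H^{n-1}_{\rm prim}(Y)$ as a Hodge substructure. As a subspace of $R_Y$, it is annihilated by $\ell\varphi$ for every linear form $\ell\in R_Y$. For $0<j<d$,
\begin{equation}\label{eq:euler}
k=\dim H^{n-1}(Y)^{(j)}-\dim I^{(j)}+\dim H^n(W^*)^{(j)}.
\end{equation}
\end{lemma}

\begin{proof}
The Lefschetz theorem for $W^*$ gives the embedding, and shows that $H^i(W^*)^{(j)}=0$ for $i<n-1$. In the family of sections $x_0=\varepsilon\ell$, the Hodge structure $I$ is constant. The derivative of the period map is multiplication by $\ell\varphi$, so this kills $I$.

Removing the fixed locus $y=0$ does not affect the part $(j)$, and it leaves an affine \'etale cover of $\bP^n\setminus V$. So $H^*(W^*)^{(j)}$ vanishes above degree $n$ and has Euler characteristic $\chi(\bP^n\setminus V)$. The same argument applies to $Y$. Now \eqref{eq:euler} follows from the formula $k=(-1)^n\chi(\bP^n\setminus\{x_0f=0\})$ of \cite{DP}.
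\end{proof}

\subsection{Suspension: proof of Theorem \ref{t:all}}
The \emph{suspension}
\[ V[N]=\{f+t_1^d+\dots+t_N^d=0\}\subset\bP^{n+N} \]
is admissible and has polar degree $(d-1)^Nk$, by \eqref{eq:pol}. So the inequalities of Theorems \ref{t:cubic} and \ref{t:all} hold for $V$ if and only if they hold for $V[N]$.

We may therefore assume $n\ge3$. For general $x_0$ we have $\varphi\ne0$. Otherwise a general linear form divides some nonzero directional derivative of $f$. Counting dimensions, the general polar hypersurface then has a linear component. This is impossible, since it has degree at least $2$ and, by Bertini's theorem, isolated singularities.

A nonzero monomial of degree $e$ in $\bC[x_1,\dots,x_n]/(x_1^e,\dots,x_n^e)$ has at least $(e-1)e^{n-2}$ nonzero monomial multiples. The property of Hilbert functions gives
\[ \dim\varphi R\ge(d-2)(d-1)^{n-2}. \]
Since $y\varphi$ kills $I^{(1)}\subset R$, so does $\varphi$. Then \eqref{eq:euler} yields
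\[ k\ge\sum_{l\equiv-n-1\ ({\rm mod}\ d)}\dim\varphi R_l. \]
Apply this to $V[N]$, keeping the same $x_0$. The ring $R$ is tensored with a ring of Hilbert series $(1+T+\dots+T^{d-2})^N$. This series has modulus $1$ at the nontrivial $d$-th roots of unity, so the degrees are equidistributed modulo $d$ up to a bounded error. Hence
\[ (d-1)^Nk\ge\tfrac1d(d-1)^N\dim\varphi R-O(1), \]
and we let $N\to\infty$. \qed

\section{Cubics with two symmetries}\label{s:sym}

In this section $V$ is an admissible cubic with $n\ge6$. Let $\fg$ be the Lie algebra of linear vector fields $\theta$ with $\theta f=0$.

\begin{lemma}\label{l:gap}
If $\dim\fg\le1$, then $\dim\varphi R\ge5\cdot2^{n-4}$ for general $x_0$.
\end{lemma}

\begin{proof}
By the property of Hilbert functions, a nonzero linear form of $R$ generates at least $n-1$ independent quadrics. Likewise two independent quadrics generate at least $2n-5>n$ independent cubics.

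Let $M$ be the Jacobian ring of $f$, so that $M/x_0M=R/\varphi R$. We claim that the kernel $L$ of $x_0:M_2\to M_3$ is zero. As $x_0$ is general, any $q\in L$ deforms with $x_0$. Differentiating $x_0q=0$ gives $R_1q\subset R_1\varphi$. So $q$ is a multiple of $\varphi$ in $R$, which shows that $L\subset x_0M_1$. Write $q=x_0\ell$ and differentiate $x_0^2\ell=0$ in an arbitrary direction $x_0'$. We get $2x_0'\ell+x_0\ell'\in L$, so $R_1\ell\subset\bC\varphi$, and $\ell$ is a multiple of $x_0$. If $q\neq0$, the cube of a general linear form therefore vanishes in $M$, and $M_3=0$. This contradicts $\binom{n+3}3>(n+1)^2$ and proves the claim.

By the claim, each relation $\ell\varphi=0$ with $\ell\in R_1$ lifts to some $\theta\in\fg$ with $\theta x_0\equiv\ell$ modulo $x_0$. Thus $\dim\varphi R_1\ge n-1$. A monomial ideal with the Hilbert function of $\varphi R$ then contains a quadratic monomial, say $x_1x_2$, and a cubic monomial not divisible by it. Its dimension is at least $2^{n-2}+2^{n-4}$.
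\end{proof}

The cubics with $\dim\fg\ge2$ were studied by du Plessis and Wall \cite{dPW}. We derive the normal forms that we need.

\begin{proposition}\label{p:sym}
If $\dim\fg\ge2$, then $\pol(V)\ge3\cdot2^{n-4}$.
\end{proposition}

\begin{proof}
For a weighted homogeneous polynomial $P$ in $m$ variables, put
\[ \nu(P)=(-1)^{m-1}\bigl(\chi(\{P=1\})-1\bigr). \]
If $P$ is a cubic form with finitely many projective critical points, of total Milnor number $\mu$, then $\nu(P)=2^m-3\mu$. Hence
\begin{equation}\label{eq:nu}
-2^{m-1}\le\nu(P)\le2^m.
\end{equation}
Since $\nu(f)=3\pol(V)-2^n$, we must prove that $\nu(f)\ge-7\cdot2^{n-4}$.

\smallskip\noindent
\emph{The case of a torus.} If some element of $\fg$ is not nilpotent, then $f$ is invariant under a nontrivial linear $\bC^*$-action. Its fixed subspace has codimension $w\ge2$, as $V$ is not a cone. Let $P$ be the restriction of $f$ to this subspace. Critical points of $P$ are critical for $f$, and $\nu(f)=(-1)^w\nu(P)$. For either parity of $w$, \eqref{eq:nu} gives $\nu(f)\ge-2^{n-2}$.

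\smallskip
From now on all elements of $\fg$ are nilpotent. No nonzero $\theta\in\fg$ has square zero as an endomorphism. Indeed, differentiating $f(x+t\theta x)=f(x)$ in $x$ would show that $\nabla f(x+t\theta x)$ has degree at most one in $t$. Then $\nabla f$ would vanish on the image of $\theta$. So $\theta$ would have rank one, and $V$ would be a cone.

\smallskip\noindent
\emph{The case of an element of rank two.} In suitable coordinates $(a,u,s,z)$ this element is $s\partial_u+2u\partial_a$. Hence
\[ f=\ell(s,z)(sa-u^2)+P(s,z), \]
with $\ell\ne0$ linear. Let $P_1$, $P_2$, $P_{12}$ be the restrictions of $P$ to $\ell=0$, to $s=0$ and to $\ell=s=0$. A hyperplane section of $V$ has a singular locus of dimension at most one. The section $\ell=0$ is a cone over $\{P_1=0\}$ with a line as vertex, so $P_1$ is nonsingular and $\nu(P_1)=2^{n-2}$.

The part of $\{f=1\}$ where $\ell s\ne0$ has Euler characteristic zero. If $\ell$ is proportional to $s$, this gives $\nu(f)=-2^{n-2}$. Otherwise, the part where $s=0$ and $\ell\ne0$ is a line times a double cover of $\{s=0,\ \ell\neq 0\}$ branched along $P_2=1$. Adding up,
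\begin{equation}\label{eq:rank2}
\nu(f)=-\nu(P_1)+\nu(P_2)+\nu(P_{12}).
\end{equation}
The section $s=0$ is a cone over $\{P_2=\ell u^2\}$, so $P_2$ has isolated singularities. So does $P_{12}$, a hyperplane section of $P_1$. By \eqref{eq:nu},
\[ \nu(f)\ge-2^{n-2}-2^{n-3}-2^{n-4}=-7\cdot2^{n-4}. \]

\smallskip\noindent
\emph{The remaining case.} All nonzero elements of $\fg$ now have rank at least three. By Engel's theorem there are independent commuting $\theta_1,\theta_2\in\fg$. The bivector $\theta_1\wedge\theta_2$ is nonzero, because independent endomorphisms that are pointwise proportional have rank one. It is a $2$-cycle of the Koszul complex of the $n+1$ partial derivatives, which generate an ideal of height at least $n$. So it is a boundary:
\[ \theta_1\wedge\theta_2=\iota_{df}\,\Xi \]
for a constant trivector $\Xi$. The gradient map is dominant by Theorem \ref{t:all}. So every contraction of $\Xi$ is decomposable, and therefore $\Xi$ is decomposable.

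Thus $\theta_1,\theta_2$ take values in a three-dimensional space. Choose coordinates $(a,u_1,u_2,z)$ in which this space is $z=0$ and both fields are triangular. Then $\theta_iu_1$ depends only on $z$, and $\theta_iu_2$ only on $(u_1,z)$. The rank assumption makes $\theta_1u_1$ and $\theta_2u_1$ independent. So $\theta_1\theta_2u_2=\theta_2\theta_1u_2$ forces $\theta_iu_2$ to depend only on $z$. As no nonzero combination of the $\theta_i$ has square zero, we may take $u_i=\frac12\theta_ia$ as new coordinates.

The matrix $A=(\theta_iu_j)$ is now symmetric. Its three entries are independent linear forms in $z$. Indeed, a relation among them can be written $\alpha^TA\alpha'=0$ with $\alpha,\alpha'\neq0$, and then $\alpha_1\theta_1+\alpha_2\theta_2$ has rank at most two. Write $z=(A,z')$. The identity for $\theta_1\wedge\theta_2$ determines the derivatives of $f$ in $a,u_1,u_2$. Up to a scalar,
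\[ f=a\det A-u^T\adj(A)\,u+P(A,z'). \]

Put $P_0=P(0,z')$ and $G(w,z')=P(ww^T,z')$, with $w\in\bC^2$. Stratifying by the rank of $A$ gives
\begin{align*}
\chi(f=1)&=2\chi(P_0=1)-\chi(\det A=0,\ P=1),\\
\chi(G=1)&=2\chi(\det A=0,\ P=1)-\chi(P_0=1).
\end{align*}
Hence $\nu(f)=\frac32\nu(P_0)-\frac12\nu(G)$.

At a singular point of $\{P_0=0\}$, the symmetric matrix $\nabla_AP$ is invertible. Otherwise we could solve $\nabla_Af=0$ for $u$, and letting $a$ vary would give a curve in $\Sing V$. So the singular locus of $\{P_0=0\}$ misses a hypersurface and is finite. Therefore $\nu(P_0)\ge-2^{n-6}$.

At a critical point of $G$ with $w\ne0$, the matrix $\nabla_AP$ is a multiple of $\adj(A)$. This gives a singular point of $V$ with $u=0$. So the critical locus of $G$ has dimension at most one, and $\{G=1\}$ has reduced homology only in its top two degrees. By the property of Runge pairs, its top Betti number is at most the Milnor number of a general polynomial with the same weights. Thus $\nu(G)\le25\cdot2^{n-5}$, and
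\[ \nu(f)\ge-53\cdot2^{n-7}>-7\cdot2^{n-4}. \qedhere \]
\end{proof}

\begin{example}\label{e:sharp}
The cubic threefold
\[ \ell(sa-u^2)+s^3+sz^2+\ell^3=0 \]
is singular only at $\ell=s=u=z=0$, and it is not a cone. Formula \eqref{eq:rank2} holds for it and gives $\nu=-4-2-1$. So its polar degree is $3$; the existence of such a threefold was noted in \cite{Huh}. Its suspensions have polar degree $3\cdot2^{n-4}$ for all $n\ge4$.
\end{example}

\section{The other cubics: proof of Theorems \ref{t:main} and \ref{t:cubic}}\label{s:gen}

\subsection{Local data}\label{ss:local}
Fix an admissible cubic $V_0\subset\bP^{n_0}$, with $n_0\ge6$, which is itself a suspension. The quadratic part of each of its singularities is then degenerate. Fix general linear forms $x_0,x$ on $\bP^{n_0}$. We apply \S\ref{ss:cover} to $V=V_0[N]\subset\bP^n$, and write $O(1)$ for quantities bounded independently of $N$.

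Let $p\in\Sing V$. In the chart $x_0=1$, choose linear coordinates $(u,z)$ centred at $p$, with $t_1,\dots,t_N$ among the $z$, such that
\[ f=u_1^2+\dots+u_r^2+P(u,z), \]
where $P$ is a cubic form. Here $r\ge1$, as $V$ is not a cone. Give $u$ weight $3$ and $z$ weight $2$. The initial form of $f$ is
\[ \hat f=u_1^2+\dots+u_r^2+P(0,z). \]
Let $F_p$ be the Milnor fibre of $f$ at $p$, and put $Z_p=\{\hat f=1\}$. Rescaling embeds large compact parts of $Z_p$ in $F_p$. This gives a morphism of mixed Hodge structures $H^{n-1}_c(Z_p)\to H^{n-1}(F_p)$ that commutes with the monodromy. Put
\[ x_p=x-x(p),\qquad g_p=f|_{x_p=0}. \]

The fibre $F_p$ is also the Milnor fibre of $y$ on $(W,p)$, so classes of $I$ restrict to it. We write $\omega\mapsto\omega_p$ for this restriction and $H_p$ for its image. The monodromy of $f$ acts on $H_p^{(1)}$ and $H_p^{(2)}$ by the two primitive cube roots of unity. The \emph{homogeneous part} of $H_p$ is the Hodge substructure
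\[ C_p=H_p\cap\operatorname{Im}\bigl(H^{n-1}_c(Z_p)\to H^{n-1}(F_p)\bigr). \]

The section $y=\varepsilon x_0$ of $W$ is the smoothing $f=\varepsilon^3x_0^3$ of $V$. The non-unipotent part of its cohomology, for the monodromy in the parameter $\varepsilon^3$, is the orthogonal sum of those of the $F_p$. It contains $I$. So $I\to\bigoplus_pH_p$ is an isometric embedding for the Hodge norms. Put
\begin{gather*}
\iota=\dim I^{(2)}=\dim I^{(1)},\\
\beta=\sum_p\dim H_p^{(2)}-\iota,\qquad c=\sum_p\dim C_p^{(2)}.
\end{gather*}
Finally, let $v$ be the total number of monodromy eigenvalues of the germs $g_p$ of the form $e^{2\pi i\alpha}$ with $\frac13<\alpha<\frac23$, counted with multiplicity.

Let $L_p$ be the link of $(W,p)$. The cokernel of $H^{n-1}(W^*)\to\bigoplus H^{n-1}(L_p)$ embeds in $H^n_c(W^*)$, which is dual to $H^n(W^*)$. So \eqref{eq:euler} gives
\begin{equation}\label{eq:A}
k\ge\tfrac13\,2^n-\iota+\beta-O(1).
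\end{equation}

\subsection{Counting eigenvalues}

\begin{lemma}\label{l:eig}
One has $3(\iota+\beta)+6v\le2^n-k+O(1)$.
\end{lemma}

\begin{proof}
First take $N=0$ and fix $p$. Let $\mu$ and $\mu'$ be the Milnor numbers of $f$ and $g_p$ at $p$. Let $\kappa$ and $\kappa'$ count their monodromy eigenvalues that are cube roots of unity. We claim that
\begin{equation}\label{eq:loc}
\kappa+2(\mu'-\kappa')\le\mu.
\end{equation}

We use L\^e's carrousel \cite{Le}. The branches of the discriminant of $(x_p,f)$ have expansions $f=\gamma x_p^s+\cdots$. Along the polar curve, $\nabla f$ is proportional to $\nabla x_p$, which has a nonzero $z$-component. So $\nabla f=O(|(u,z)|^2)$ there. Since the polar curve is transverse to the general hyperplane $x_p=0$, every exponent satisfies $s\ge3$.

Let $m_s$ be the number of critical points of $f$ on a slice $x_p=\varepsilon$ that lie over branches of exponent $s$. The group $H_{n-1}(F_p,F_p\cap\{x_p=0\})$ has a basis of thimbles. It has a monodromy invariant filtration whose graded pieces $A_s$ have dimension $sm_s$. Moreover
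\[ \sum m_s=\mu',\qquad\sum sm_s=\mu+\mu', \]
and exactly $\kappa+\kappa'$ of the eigenvalues on this group are cube roots of unity.

Write $s=\sigma/\rho$ in lowest terms. The carrousel permutes the clusters of thimbles of $A_s$ in cycles of length $\sigma$. So the characteristic polynomial on $A_s$ is a polynomial in $T^\sigma$. For $s>3$, the number of cube roots of unity among its roots is therefore at most
\[ m_s\gcd(\sigma,3)/\rho\le m_s(\sigma-3\rho)/\rho=(s-3)m_s. \]

For $s=3$, put $w=f/x_p^3$. Let $\Phi_\gamma$ be spanned by the thimbles in the slice $x_p=\varepsilon$ whose critical value of $w$ is close to $\gamma\neq0$. Turning $\varepsilon$ once around $0$ gives an automorphism $T_\gamma$ of $\Phi_\gamma$. On $F_p$, each $\gamma$ gives three clusters, near the solutions of $\gamma x_p^3=f$. The monodromy permutes them cyclically, and its cube acts on each as $T_\gamma$.

On the other hand, the $\mu'$ thimbles of the slice, taken relative to a fibre $w=w_0$ with $|w_0|$ large, form a basis of the vanishing homology of $g_p$. Turning $\varepsilon$ acts on it as the cube of the monodromy of $g_p$. Indeed, outside the discriminant, the loop $f=w_0x_p^3$ is homotopic to three turns of $f$ on the axis $x_p=0$. The $\Phi_\gamma$ are independent invariant summands for this action. So the $T_\gamma$ together have the eigenvalue $1$ at most $\kappa'$ times, and $A_3$ carries at most $3\kappa'$ cube roots of unity. Altogether,
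\[ \kappa+\kappa'\le3\kappa'+\sum(s-3)m_s=3\kappa'+\mu-2\mu', \]
which is \eqref{eq:loc}.

Now let $N$ be arbitrary. The eigenvalues of $t_1^3+\dots+t_N^3$ are the cube roots of unity, each with multiplicity $2^N/3+O(1)$. By the Sebastiani--Thom theorem,
\[ 3(\iota+\beta)\le2^N\sum_p\kappa+O(1),\qquad 3v=2^N\sum_p(\mu'-\kappa')+O(1). \]
We conclude by \eqref{eq:loc} and \eqref{eq:pol}.
\end{proof}

\subsection{A trace inequality}

\begin{lemma}\label{l:trace}
One has $c\le3\beta$.
\end{lemma}

\begin{proof}
We claim that if $\omega\in I^{(2)}$ and $\delta\in C_p^{(2)}$ have the same type, then
\begin{equation}\label{eq:angle}
|\langle\omega_p,\delta\rangle|^2\le\tfrac23\,\|\omega\|^2\,\|\delta\|^2.
\end{equation}
Granting this, let $\Pi$ be the orthogonal projection of $\bigoplus H_p^{(2)}$ onto $I^{(2)}$. It respects types, so $\langle\Pi\delta,\delta\rangle\le\frac23$ for unit vectors $\delta\in C_p^{(2)}$ of pure type. Complete orthonormal bases of the $C_p^{(2)}$, made of such vectors, to an orthonormal basis of the sum. Then
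\[ \iota=\operatorname{tr}\Pi\le\iota+\beta-c/3, \]
as required.

To prove \eqref{eq:angle} we compare two degenerating families of hyperplane sections. Consider the smooth variety
\[ \mathcal W=\{(u,z,y,\tau)\mid y^3=\tau^{-6}f(\tau^3u,\tau^2z),\ u_1y\ne0\}. \]
The group $\bC^*$ acts freely on it with weights $(3,2,2,-1)$. The quotient $B$ is the union of an open subset of $W^*$ and a smooth divisor $B_0=\{\tau=0\}$. Since $\omega$ has weight $n-1$, it extends to a class on $B$.

The slices $y=1$ and $u_1=1$ of $\mathcal W$ are \'etale covers of $B$, of degrees $2$ and $3$. As families over the $\tau$-line, they are smooth along $\tau=0$. Their fibres for $\tau\neq0$ are open subsets of the hyperplane sections
\[ y=\tau^2x_0\qquad\text{and}\qquad u_1=\tau^3x_0 \]
of $W$, which are smooth for small $\tau\ne0$. Their special fibres $Z'$ and $Z''$ cover $B_0$ with degrees $2$ and $3$, and $Z'=Z_p\setminus\{u_1=0\}$.

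The map $H_c^{n-1}(Z')\to H_c^{n-1}(Z_p)$ is onto. Indeed, the involution $u_1\mapsto-u_1$ acts on $H^{n-1}_c(Z_p)$ as $-1$, because the quotient of $Z_p$ is an affine space. It acts trivially on the next term $H_c^{n-1}(Z_p\cap\{u_1=0\})$ of the exact sequence. The deck transformation of $Z'\to B_0$ is the cube of the monodromy of $\hat f$, and the cube of the monodromy fixes $\delta$. Hence $\delta$ comes from the pull-back to $Z'$ of a class $\delta_0\in H_c^{n-1}(B_0)$ of the same type and the same eigenvalue.

Pull $\delta_0$ back to $Z''$, and let $\delta''$ be its image in the limit cohomology of the second family. This class is invariant and has the type of $\omega$. It is primitive, because its support misses $x_0=0$. The intersection numbers of $\delta$ and of $\delta''$, with $\omega$ and with themselves, are $2$ and $3$ times the corresponding integrals over $B_0$. Therefore
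\[ \langle\omega,\delta''\rangle=\tfrac32\langle\omega_p,\delta\rangle,\qquad\|\delta''\|^2=\tfrac32\|\delta\|^2. \]
The norm of $\omega$ is the same on all smooth hyperplane sections. So the Cauchy--Schwarz inequality in the second family gives \eqref{eq:angle}.
\end{proof}

\subsection{Multiplication by a linear form}
Inside $R_Y=R\oplus yR$, consider the map
\begin{equation}\label{eq:mult}
I^{(2)}\oplus I^{(1)}\longrightarrow yR,\qquad(\omega,\omega')\longmapsto x\omega-y\omega'.
\end{equation}
Its kernel $\cK$ is graded by type. An element of $\cK$ is determined by its component $\omega$.

\begin{proposition}\label{p:ker}
One has $\dim\cK\le c+v$.
\end{proposition}

\begin{proof}
We first choose a resolution. Blow up each $p\in\bP^n$ with the weights of \S\ref{ss:local}. The orders of $f$ and $x_p$ along the exceptional divisor are $6$ and $2$. The total transform of $V$ has normal crossings outside the singular locus $S_p$ of $\{\hat f=0\}$ in this divisor. Blow up further over $S_p$ until it has normal crossings everywhere. Let $E_p$ be the exceptional divisor over $p$, and let $E_p^+\subset E_p$ be the divisor lying over $S_p$.

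As $x$ varies, the strict transforms $X$ of $\{x_p=0\}$ form a linear system. It has no base point over $S_p$, since $u=t=0$ on $S_p$. At its base points on $E_p$, the differentials of $\hat f$ and of the initial form of $x_p$ are nonzero and involve different variables. By Bertini's theorem, adding $X$ preserves normal crossings near $E_p$. As $S_p$ lies on the strict transform of $V$, the function $f/x_p^3$ vanishes along every component of $E_p^+$.

Let $\widetilde W\to W$ be the normalized pull-back of this modification. It is a V-manifold. We keep the letters $E_p$, $E_p^+$, $X$ for the reduced preimages, and put $E=\bigcup E_p$. Let $U_p\subset\widetilde W$ be the preimage of a small Stein neighbourhood of $p$. Then
\begin{equation}\label{eq:slope}
y/x_p\text{ has no pole along }E_p\text{ and vanishes along }E_p^+.
\end{equation}
We regard classes of $I$ of type $(a,b)$ as elements of $H^b(\widetilde W,\Omega^a(\log E))$. Nonzero classes have $3(b+1)\geq n+1$, so $b\ge1$.

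\begin{lemma}\label{l:local}
If $(\omega,\omega')\in\cK$ has type $(a,b)$, then for every $p$
\[ x_p\omega=y\omega'\quad\text{in }H^b(U_p,\Omega^a(\log E)(-E)). \]
\end{lemma}

\begin{proof}
By \eqref{eq:CG}, the class $x\omega-y\omega'$ vanishes in $H^b(Y,\Omega^a_Y(1))$. Consider the exact sequence
\[ 0\to\Omega^a(\log(E+Y))\xrightarrow{\ x_0\ }\Omega^a(\log E)(1)\to\Omega^a_Y(1)\to0. \]
It gives $x\omega-y\omega'=x_0\eta$ with $\eta\in\Gr_F^aH^{n-1}(W^*\setminus Y)^{(2)}$. The part $(2)$ of $H^i(Y)$ vanishes for $i<n-1$, so $\eta$ is a class of $I$ of type $(a,b)$. On $U_p$ we obtain
\[ x_p\omega-y\omega'=\xi,\qquad\text{where }\xi=\eta-x(p)\omega\in I. \]
The left side restricts to zero on $E_p$. Hence $\xi$ vanishes in $H^{n-1}(L_p)$.

The link $L_p$ is $(n-2)$-connected, so
\begin{equation}\label{eq:link}
H^{b'}(E_p,\Omega^{a'}(\log E)|_{E_p})=0\qquad\text{for }a'+b'=n-2.
\end{equation}
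With Du Bois vanishing, this gives $H^{b'}(U_p,\Omega^{a'}(\log E))=0$ for $a'+b'=n-2$ and $b'\ge1$. Since $b\geq 1$, it follows that $\mathbb H^{n-2}(U_p,\Omega^{<a}(\log E))=0$. Thus $\mathbb H^{n-1}(U_p,\Omega^{\ge a}(\log E))$ injects into $H^{n-1}(L_p)$. So $\xi$ vanishes in this hypercohomology group, and hence in $H^b(U_p,\Omega^a(\log E))$. Finally, $H^b(U_p,\Omega^a(\log E)(-E))$ injects into the last group, by \eqref{eq:link}.
\end{proof}

We return to the proposition. On $U_p$, the sheaf $\cA=\Omega^a(\log E)(-E)$ has the subsheaves
\[ \cA_1=\Omega^a(\log(E+X))(-E-X),\qquad\cA_2=y\,\Omega^a(\log E). \]
The first is the kernel of the restriction of forms to $X$. So
\[ \mathcal Q:=\cA/(\cA_1+\cA_2)=\Omega_X^a(\log E)(-E)\big/y\,\Omega_X^a(\log E). \]
The classes $x_p\omega$ and $y\omega'$ are defined in $H^b(\cA_1)$ and $H^b(\cA_2)$. Put
\[ o_p(\omega)=x_p\omega-y\omega'\in H^b(U_p,\cA_1+\cA_2). \]
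By Lemma \ref{l:local}, it lies in the image of $H^{b-1}(\mathcal Q)^{(2)}$.

Let $D$ be the divisor of $g_p$ on the strict transform of $\{x_p=0\}$, before passing to the triple cover. Separating characters gives
\[ \mathcal Q^{(2)}=y^{-1}\,\Omega^a(\log D)\otimes\frac{\cO(-\lfloor D/3\rfloor-D_{\rm red})}{\cO(-\lceil2D/3\rceil)}. \]
This sheaf is filtered by the $\Omega^a(\log D)\otimes\mathcal G_\alpha$ with $\frac13<\alpha<\frac23$. The Milnor fibre of $g_p$ has dimension $n-2=a+(b-1)$. By the property of nearby cycles, the equations $o_p(\omega)=0$, over all $p$ and all types, impose at most $v$ conditions on $\cK$. Since $I$ embeds in $\bigoplus H_p$, it remains to prove that
\[ o_p(\omega)=0\quad\Longrightarrow\quad\omega_p\in C_p. \]

Suppose $o_p(\omega)=0$. By the Mayer--Vietoris sequence, $x_p\omega\in H^b(\cA_1)$ comes from
\[ \cA_1\cap\cA_2=y\,\Omega^a(\log(E+X))(-X)\subset x_p\,\Omega^a(\log(E+X))(-E_p^+), \]
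where the inclusion is \eqref{eq:slope}. The map
\[ x_p:H^b(U_p,\Omega^a(\log(E+X)))\longrightarrow H^b(U_p,\cA_1) \]
is injective. Indeed, the cokernel of the underlying map of sheaves is filtered by the sheaves $\Omega^a(\log(E+X))\otimes\mathcal G_\alpha$ of the function $x_p$ on $(W,p)$. Its Milnor fibre has dimension $n-1>a+(b-1)$, so these sheaves have no $H^{b-1}$.

Therefore $\omega$ comes from $H^b(U_p,\Omega^a(\log(E+X))(-E_p^+))$. By the property of logarithmic forms, the cohomology class $\omega$ vanishes on $U^+\setminus(E\cup X)$, where $U^+$ is a regular neighbourhood of $E_p^+$.

We now work on the modification of $\bP^n$. Let $\lambda\ne1$ be the monodromy eigenvalue of $\omega_p$, and let $\psi$ be the $\lambda$-part of the nearby cycles of $f$ on $E_p$. Its stalks vanish on the strict transform of $V$. Hence there is an exact sequence
\begin{equation}\label{eq:psi}
\cdots\to H^i_c(Z_p)_\lambda\to H^i(F_p)_\lambda\to H^i(E_p^+,\psi)\to\cdots.
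\end{equation}
We have shown that $\omega_p$ vanishes in $H^{n-1}(E_p^+\setminus X,\psi)$, and we want it to vanish in $H^{n-1}(E_p^+,\psi)$. As $X$ is transversal, the Gysin sequence reduces this to
\[ H^{n-3}(E_p^+\cap X,\psi)=0. \]

Use the sequence \eqref{eq:psi} for $g_p$, with Milnor fibre $F_g$ and with $Z_g$ in place of $Z_p$. We have $H^{n-3}(F_g)_\lambda=0$. The map $H^{n-2}_c(Z_g)\to H^{n-2}_c(F_g)$ is injective, by Poincar\'e duality and the property of Runge pairs. Indeed, $Z_g$ is embedded as a sublevel set of a rescaled Hermitian norm. Finally, $H_c^{n-2}(F_g)_\lambda=H^{n-2}(F_g)_\lambda$ because $\lambda\ne1$. This gives the required vanishing, and proves Proposition \ref{p:ker}.
\end{proof}

\subsection{Proof of Theorem \ref{t:cubic}}
After suspending, we may assume that the given cubic is $V_0$ as in \S\ref{ss:local}. If it has $\dim\fg\ge2$, Proposition \ref{p:sym} applies. Otherwise Lemma \ref{l:gap} applies to $V_0$. For $V=V_0[N]$ it gives $\dim\Ann_R\varphi\le\frac{11}{16}\,2^n$, and the degrees of this ideal are equidistributed modulo $3$ up to $O(1)$.

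By Lemma \ref{l:inv}, the image of \eqref{eq:mult} lies in $y\Ann_R\varphi$. It occupies a single class of degrees modulo $3$. With Proposition \ref{p:ker} and Lemma \ref{l:trace}, we get
\[ 2\iota\le\tfrac{11}{48}\,2^n+\dim\cK+O(1)\le\tfrac{11}{48}\,2^n+3\beta+v+O(1). \]
Multiply by $6$ and add the inequality of Lemma \ref{l:eig}:
\[ 15(\iota-\beta)\le\tfrac{19}{8}\,2^n-k+O(1). \]
By \eqref{eq:A}, the left side is at least $5\cdot2^n-15k-O(1)$. Therefore
\[ 14k\ge\tfrac{21}8\,2^n-O(1). \]
Here $k=2^N\pol(V_0)$ and $n=n_0+N$. Dividing by $2^N$ and letting $N\to\infty$ gives $\pol(V_0)\ge3\cdot2^{n_0-4}$. Equality is attained by Example \ref{e:sharp}. \qed

\subsection{Proof of Theorem \ref{t:main}}
For cubics the lower bound is Theorem \ref{t:cubic}. For $d\ge4$, Theorem \ref{t:all} gives $\pol(V)\ge3^{n-2}/2$. This exceeds $3\cdot2^{n-4}$ when $n\ge4$. It also forces $\pol(V)\ge1$ for $n=2$ and $\pol(V)\ge2$ for $n=3$. The minimum is attained by $x_0x_1x_2$ for $n=2$, by $x_0x_1x_2+x_3^3$ for $n=3$, and by Example \ref{e:sharp} for $n\ge4$. \qed

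\end{document}
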